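\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\PP}{\mathcal{P}^{n,d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\setcounter{tocdepth}{1}
\title[Homogeneous Carleson operators along the paraboloid]{A Short Proof of Boundedness for Homogeneous Polynomial Carleson Operators along the Paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu recently proved $L^p(\R^{n+1})$ bounds, $1<p<\infty$, for Carleson operators along the paraboloid whose phases range over a space $Y$ of homogeneous polynomials of degree $d$, where $n,d\ge2$ and the dimension of $Y$ is restricted. We give a short proof of this theorem, which also removes the restriction on the dimension: it is enough that $|X|^2\notin Y$. The proof is one $TT^*$ computation, in which the rough dependence of the phase on the base point is eliminated by the Cauchy--Schwarz inequality on vertical lines. Apart from van der Corput estimates for polynomials, it uses only the classical bounds for Radon transforms without modulation.
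\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Zhu on maximal modulations of singular integrals along the paraboloid. Write $\gamma(y)=(y,|y|^2)$ for $y\in\R^n$. Fix a Calder\'on--Zygmund kernel $K$ on $\R^n$. By this we mean a tempered distribution with bounded Fourier transform which, away from the origin, is a $C^1$ function satisfying $|K(y)|+|y||\nabla K(y)|\le C|y|^{-n}$. For a real polynomial $P$ on $\R^n$ and a Schwartz function $f\in\mathcal S(\R^{n+1})$, put
\[
R_Pf(z):=\mathrm{p.v.}\int_{\R^n}e^{iP(y)}f(z-\gamma(y))K(y)\dd y,\qquad z\in\R^{n+1}.
\]
Let $\PP$ be the space of real homogeneous polynomials of degree $d$ in $X_1,\dots,X_n$, and let $|X|^2=X_1^2+\dots+X_n^2$.

\begin{thm}[{Zhu \cite[Theorem 1.1]{Zhu}}]\label{thm:zhu}
Let $n,d\ge2$, and set
\[
M_{n,2}=n-1,\qquad M_{n,d}=\tbinom{d+n-3}{n-1}-1\ \ (d\ge4\text{ even}),\qquad M_{n,d}=\tbinom{d+n-2}{n-1}-1\ \ (d\text{ odd}).
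\]
If $Y\subseteq\PP$ is a linear subspace with $\dim Y\le M_{n,d}$ and $|X|^2\notin Y$, then for every $1<p<\infty$,
\begin{equation}\label{eq:main}
\Big\|\sup_{P\in Y}|R_Pf|\Big\|_{L^p(\R^{n+1})}\le C\|f\|_{L^p(\R^{n+1})},\qquad f\in\mathcal S(\R^{n+1}),
\end{equation}
where $C$ depends only on $n,d,p,K$ and $Y$.
\end{thm}

\subsection{A More General Theorem}
The dimension of $Y$ plays no part in our argument, so we prove the following statement.

\begin{thm}\label{thm:main}
Let $n,d\ge2$, and let $Y\subseteq\PP$ be any linear subspace with $|X|^2\notin Y$. Then \eqref{eq:main} holds for every $1<p<\infty$. In particular, for $d\ge3$ it holds with $Y=\PP$.
\end{thm}

Theorem \ref{thm:main} contains Theorem \ref{thm:zhu}. It also contains the general form of Zhu's result, \cite[Theorem 1.3]{Zhu}, which treats subspaces of codimension $n$ under tangential and radial nondegeneracy conditions. Indeed, our hypothesis is vacuous for $d\ge3$, and for $d=2$ it is part of the radial condition. If $|X|^2\in Y$, the maximal operator is invariant under the modulations $f(x,t)\mapsto e^{i\lambda t}f(x,t)$, and we do not treat that case.

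\subsection{Relation to Previous Work}
Stein and Wainger \cite{SW} bounded the polynomial Carleson operator on $\R^n$, for phases without linear terms, by linearizing the supremum and applying van der Corput estimates to the kernel of $TT^*$. Pierce and Yung \cite{PY} introduced the operator along the paraboloid. They treated spaces spanned by one homogeneous polynomial of each degree $2,\dots,d$, again excluding $|X|^2$. Anderson, Maldague, Pierce and Yung \cite{AMPY} simplified that argument and extended it to other quadratic hypersurfaces. For $n=1$, and for modulation invariant cases, see \cite{BGH,HL} and the references there.

The proof of Theorem \ref{thm:zhu} in \cite{Zhu} has three parts. The first is the reduction of \cite[Sections 3--6]{AMPY}, which uses a smoother comparison operator, a square function and a Littlewood--Paley decomposition. The second is a pointwise bound for the kernel of $TT^*$ outside exceptional sets, which are built from determinants \cite[Sections 4--5]{Zhu}. The third embeds $Y$ in a nondegenerate subspace of codimension $n$ \cite[Section 6]{Zhu}. Independently, Zhang \cite{Zhang} treated $n=2$ and $Y=\mathrm{span}\{X_1^3,X_2^3\}$. He applies $TT^*$ directly at a single scale, also with an exceptional set defined by a determinant, and gives a separate argument to pass to all scales. Our proof needs no frequency decomposition, square function, exceptional set, determinant or embedding.

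Several of our ingredients are borrowed. Section \ref{sec:red} is the dyadic decomposition of \cite{SW}, as adapted in \cite{PY}. The integral over a hyperplane in \eqref{eq:I} is the kernel of \cite{PY}, written in orthonormal coordinates as in \cite{Zhang}. Formula \eqref{eq:BP} is the Blaschke--Petkantschin formula for pairs of points, and we use it in the manner of the Calder\'on--Zygmund method of rotations. Removing a measurable function from a sublevel set estimate by Cauchy--Schwarz is a known device; see \cite{CCW,CDR} and, for Carleson--Radon operators, \cite[Section 12]{HL}. The algebraic step in Lemma \ref{lem:N} is the polynomial case of the classical description of orthogonally additive functions \cite{GS}, and its first half, that $P$ must be radial, also occurs in \cite[Section 5.1]{Zhu}.

\subsection{Outline of the Argument}
After linearization, each point $z$ carries a scale and a phase $P_z\in Y$ of size about $r$. We must gain a power of $r$ on $L^2$. At the unit scale, the kernel of $TT^*$ at a pair of points $z,z'$ is governed by
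\[
\int_{\theta^\perp}e^{i(P_z(a\theta+w)-P_{z'}(b\theta+w))}\Psi(w)\dd w,\qquad z-z'=\gamma(a\theta)-\gamma(b\theta),
\]
where $\theta\in\Sph$, $a,b\in\R$ and $\Psi$ is a cutoff. The earlier proofs show that for most $(\theta,a,b)$ this is small \emph{whatever $P_{z'}$ is}. That approach has to restrict $Y$. If $b\ne0$, every polynomial in $w$ of degree at most $d$ equals $Q(b\theta+w)$ for some $Q\in\PP$, so the phase can be cancelled at any one pair of points.

We show instead that it cannot be cancelled at many pairs at once. From the phase $P_z$ we keep only one number $N(P_z,\theta)$, which is large for most $\theta$. The integral is small unless $|a|N(P_z,\theta)\approx|b|N(P_{z'},\theta)$. When $z$ and $z'$ move on two fixed vertical lines, this relation reads
\[
|s-t+h|\,A(s)\approx|s-t|\,B(t),
\]
where $h\neq0$ is fixed and $A,B$ are measurable functions of one variable. Using it at two values of $t$ eliminates $A(s)$ and leaves a quadratic polynomial in $s$, which is rarely small. This handles pairs of nearby scales. For distant scales, the phase at the larger scale does not oscillate in $w$, and for each $\theta$ the sum over scales is controlled by the maximal function along a plane parabola.

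\subsection*{Structure of the paper}
Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:red} reduces Theorem \ref{thm:main} to an $L^2$ estimate. Section \ref{sec:osc} proves that estimate from three lemmas, whose proofs are in Section \ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

From now on $n$, $d$ and $Y$ are as in Theorem \ref{thm:main}, and
\[
\eps:=\frac1{4d},\qquad \delta:=\frac{\eps}{2d},\qquad \langle s\rangle:=1+|s|.
\]
Constants implied by $\lesssim$ may depend on $n,d,K,Y$ and on Lebesgue exponents. For a polynomial $q$ on a Euclidean space, $\|q\|$ is the supremum of $|q|$ on the unit ball of that space. In bounded degree this norm is equivalent to the sum of the absolute values of the coefficients in any orthonormal coordinates.

\begin{lem}\label{lem:vdc}
Let $m,D\ge1$, and let $q$ be a real polynomial of degree at most $D$ on $\R^m$. If $\Psi\in C^1(\R^m)$ vanishes outside the unit ball, then
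\begin{equation}\label{eq:vdc}
\Big|\int_{\R^m}e^{iq}\,\Psi\Big|\le C_{m,D}\|\Psi\|_{C^1}\big(1+\|q-q(0)\|\big)^{-1/D}.
\end{equation}
If $q\ne0$ and $0<\alpha<1/D$, then
\begin{equation}\label{eq:neg}
\int_{|x|\le1}|q(x)|^{-\alpha}\dd x\le C_{m,D,\alpha}\|q\|^{-\alpha}.
\end{equation}
\end{lem}

The first bound is \cite[Proposition 2.1]{SW} combined with the trivial estimate. The second follows by integrating the sublevel set bound $|\{|x|\le1:|q(x)|\le\lambda\|q\|\}|\le C_{m,D}\lambda^{1/D}$ of \cite[Lemma 3.3]{PY}.

We also need the standard bounds for Radon transforms with no phase.

\begin{lem}\label{lem:radon}
For $1<p<\infty$, the operator $R_0$ and the operators
\begin{gather*}
R_*f(z):=\sup_{s>0}\Big|\int_{|y|>s}f(z-\gamma(y))K(y)\dd y\Big|,\qquad
\M f(z):=\sup_{s>0}\frac1{s^{n}}\int_{|y|\le s}|f(z-\gamma(y))|\dd y,\\
\M_\theta f(z):=\sup_{s>0}\frac1s\int_{-s}^s|f(z-\gamma(a\theta))|\dd a
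\end{gather*}
are bounded on $L^p(\R^{n+1})$, the last one uniformly in $\theta\in\Sph$.
\end{lem}

For $R_0$ and $\M$ see \cite[Chapter XI]{Stein}, and for $R_*$ see \cite[Theorem 5.1]{PY}. These three statements are collected, for our class of kernels, in \cite[Section 2.2]{AMPY}. On each plane parallel to $(\theta,0)$ and $(0,1)$, the operator $\M_\theta$ is the maximal function along the parabola $(a,a^2)$. Its bound therefore follows from \cite[Chapter XI]{Stein} and Fubini's theorem.

\section{Reduction to an \texorpdfstring{$L^2$}{L2} Estimate}\label{sec:red}

Fix a smooth $\varphi:\R^n\to[0,1]$ equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge1$. Put $\psi(y)=\varphi(y)-\varphi(2y)$. The functions $\eta_k(y):=2^{kn}K(2^ky)\psi(y)$, $k\in\Z$, vanish outside the unit ball and are uniformly bounded in $C^1$. Define
\[
T_{k,P}f(z):=\int_{\R^n}f(z-\gamma(2^ky))e^{iP(y)}\eta_k(y)\dd y,\qquad Y_r:=\{P\in Y: r\le\|P\|\le2^dr\}.
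\]

\begin{prop}\label{prop:L2}
Let $r\ge1$. Let $z\mapsto\kappa(z)\in\Z$ and $z\mapsto P_z\in Y_r$ be Borel functions on $\R^{n+1}$ taking finitely many values, and set $Tf(z):=T_{\kappa(z),P_z}f(z)$. Then, uniformly in these functions,
\[
\|Tf\|_2^2\lesssim r^{-\delta}\log(2r)\|f\|_2^2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:L2}]
Since $|Tf|\lesssim\M f$, the operators $T$ are uniformly bounded on $L^q$ for each $1<q<\infty$. Interpolation with Proposition \ref{prop:L2} gives $\|Tf\|_p\lesssim r^{-\delta_p}\|f\|_p$ for some $\delta_p>0$. It follows that for Schwartz $f$,
\begin{equation}\label{eq:Cr}
\|\mathcal C_rf\|_p\lesssim r^{-\delta_p}\|f\|_p,\qquad\text{where }\ \mathcal C_rf:=\sup_{k\in\Z}\sup_{P\in Y_r}|T_{k,P}f|.
\end{equation}
Indeed, by continuity in $P$ and monotone convergence it suffices to take the supremum over finitely many pairs $(k,P)$, and such a supremum equals $|Tf|$ for a suitable $T$.

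Given $P\in Y\setminus\{0\}$, choose $s=2^{k}$ with $k\in\Z$ and $1\le s^d\|P\|<2^d$. Then
\[
e^{iP(y)}-1=\big(\varphi(y/s)-1\big)+\big(e^{iP(y)}-1\big)\varphi(y/s)+\sum_{l\ge1}e^{iP(y)}\psi(2^{-l}y/s).
\]
The difference $R_Pf(z)-R_0f(z)$ is the absolutely convergent integral of the left side against $f(z-\gamma(y))K(y)$.\footnote{This remains true if $R_P$ is defined by pairing with the distribution $K$. If $\phi$ is a Schwartz function with $\phi(0)=0$, then the Fourier transform of $\phi\,\varphi(\cdot/\lambda)$ has $L^1$ norm $O(\lambda)$ as $\lambda\to0$. Since $\widehat K$ is bounded, the origin contributes nothing.}
The first term on the right contributes $O(R_*f+\M f)$. The second contributes $O(\M f)$, because $|e^{iP(y)}-1|\le(2|y|/s)^d$. By homogeneity, the $l$-th term of the sum contributes $T_{k+l,Q}f$ with $Q=2^{ld}s^dP\in Y_{2^{ld}}$. Therefore
\[
\sup_{P\in Y}|R_Pf|\lesssim|R_0f|+R_*f+\M f+\sum_{l\ge1}\mathcal C_{2^{ld}}f,
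\]
and \eqref{eq:main} follows from Lemma \ref{lem:radon} and \eqref{eq:Cr}.
\end{proof}

\section{Oscillatory Integral Bound}\label{sec:osc}

In this section we prove Proposition \ref{prop:L2}.

\subsection{Notation and required lemmas}
For $P\in\PP$ and $\theta\in\Sph$, expand
\[
P(a\theta+w)=\sum_{m=0}^da^mP_{\theta,m}(w),\qquad a\in\R,\ w\in\theta^\perp .
\]
Here $P_{\theta,m}$ is a homogeneous polynomial of degree $d-m$ on the Euclidean space $\theta^\perp$. We measure the terms that involve both $a$ and $w$ by
\[
N(P,\theta):=\max_{1\le m\le d-1}\|P_{\theta,m}\|^{1/m},
\]
which is continuous in $\theta$. The next three lemmas are proved in Section \ref{sec:lemmas}. The first bounds the kernel of $TT^*$ in terms of $N$, and the second shows that $N$ is usually large.

\begin{lem}\label{lem:kernel}
Let $P,Q\in\PP$, $\theta\in\Sph$ and $a,b\in\R$. If $\Psi\in C^1(\theta^\perp)$ vanishes outside the unit ball, then
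\[
\Big|\int_{\theta^\perp}e^{i(P(a\theta+w)-Q(b\theta+w))}\Psi(w)\dd w\Big|\lesssim\|\Psi\|_{C^1}\big\langle|a|N(P,\theta)-|b|N(Q,\theta)\big\rangle^{-\eps}.
\]
\end{lem}

\begin{lem}\label{lem:N}
If $P\in Y$ and $\|P\|\ge1$, then $\displaystyle\int_{\Sph}N(P,\theta)^{-\eps}\dd\theta\lesssim\|P\|^{-2\delta}$.
\end{lem}

The third is the estimate on a pair of vertical lines.

\begin{lem}\label{lem:line}
Let $0<|h|\le2$, let $A\ge0$ and $B>0$ be measurable functions on $\R$, and put
\[
W(s,t):=\big\langle|s-t+h|A(s)-|s-t|B(t)\big\rangle^{-\eps}\,\mathbf 1_{|s-t|\le1}.
\]
Then for all measurable $F,G\ge0$, with a constant independent of $A$, $B$ and $h$,
\[
\iint_{\R^2} F(s)G(t)W(s,t)\dd s\dd t\lesssim|h|^{-\eps/2}\|F\|_2\|B^{-\eps/2}G\|_2 .
\]
\end{lem}

Let $T$ be as in Proposition \ref{prop:L2}, and write $N_\theta(z):=N(P_z,\theta)$. Since $P_z$ takes finitely many values, Lemma \ref{lem:N} shows that for almost every $\theta$ we have $N_\theta>0$ everywhere. Together with Cauchy--Schwarz in $\theta$ and Fubini's theorem, it also gives
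\begin{equation}\label{eq:gain}
\int_{\Sph}\|N_\theta^{-\eps/2}g\|_2\dd\theta\lesssim r^{-\delta}\|g\|_2,\qquad g\in L^2(\R^{n+1}).
\end{equation}

\subsection{The \texorpdfstring{$TT^*$}{TT*} identity}
For a function $g$ on $\R^{n+1}$, let $g_k:=g\mathbf 1_{\{\kappa=k\}}$. The transpose of $T$ is
\[
Sg(\zeta)=\sum_k\int_{\R^n}g_k(\zeta+\gamma(y))\,e^{iP_{\zeta+\gamma(y)}(2^{-k}y)}\,\eta_k(2^{-k}y)\,2^{-kn}\dd y .
\]
Fix a Borel function $g\in L^2(\R^{n+1})$ and put $\Lambda_{j,k}:=\int Sg_j\,\overline{Sg_k}$. Since $S$ and $T$ have the same norm on $L^2$, it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{j\ge k}|\Lambda_{j,k}|\lesssim r^{-\delta}\log(2r)\|g\|_2^2 .
\end{equation}

We describe a pair $y,y'\in\R^n$ by the line through them. Write $y-y'=h\theta$ with $h\in\R$ and $\theta\in\Sph$, then $y'=b\theta+w$ with $w\in\theta^\perp$, and finally $a=b+h$. For integrable $\Phi$ this gives
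\begin{equation}\label{eq:BP}
\iint\Phi(y,y')\dd y\dd y'=\frac12\int_{\Sph}\iint_{\R^2}\int_{\theta^\perp}\Phi(a\theta+w,b\theta+w)\,|a-b|^{n-1}\dd w\dd a\dd b\dd\theta .
\end{equation}
Let $j\ge k$ and $\rho:=2^{k-j}\le1$. Expand $\Lambda_{j,k}$ as an absolutely convergent integral in $(y,y',\zeta)$, apply \eqref{eq:BP}, and replace $(a,b,w)$ by $(2^ja,2^kb,2^kw)$. Since $\gamma(u+v)=\gamma(u)+\gamma(v)$ whenever $u\perp v$, translating $\zeta$ by $\gamma(2^kw)$ removes $w$ from the points at which $g_j$ and $g_k$ are evaluated. We obtain
\begin{equation}\label{eq:TT}
\Lambda_{j,k}=\frac12\int_{\Sph}\iint_{[-1,1]^2}\int_{\R^{n+1}}g_j(z)\,\overline{g_k(z')}\;I\;|a-\rho b|^{n-1}\dd\zeta\dd a\dd b\dd\theta,
\end{equation}
where $z=\zeta+\gamma(2^ja\theta)$, $z'=\zeta+\gamma(2^kb\theta)$, and
\begin{equation}\label{eq:I}
I=\int_{\theta^\perp}e^{i(P_z(a\theta+\rho w)-P_{z'}(b\theta+w))}\,\eta_j(a\theta+\rho w)\,\overline{\eta_k(b\theta+w)}\dd w .
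\end{equation}
The amplitude in \eqref{eq:I} vanishes unless $|a|,|b|,|w|\le1$, and its $C^1$ norm in $w$ is $O(1)$. The factor $|a-\rho b|^{n-1}$ in \eqref{eq:TT} is also $O(1)$.

\subsection{Nearby scales}
First let $j=k$, so that $\rho=1$. By Lemma \ref{lem:kernel},
\[
\Lambda_{k,k}\lesssim\int_{\Sph}\iint_{[-1,1]^2}\int_{\R^{n+1}}|g_k(z)||g_k(z')|\big\langle|a|N_\theta(z)-|b|N_\theta(z')\big\rangle^{-\eps}\dd\zeta\dd a\dd b\dd\theta .
\]
Fix $\theta$ and $h:=a-b$, where $0<|h|\le2$, and put $c:=2\cdot4^kh$. Then $z-z'=(2^kh\theta,\,4^kh^2+cb)$. In place of $(\zeta,b)$ we use the variables $(x,s,t)\in\R^n\times\R\times\R$ defined by $z'=(x,ct)$ and $b=s-t$. They satisfy
\[
z=(x+2^kh\theta,\ cs+4^kh^2),\qquad a=s-t+h,\qquad \mathrm d\zeta\dd b=|c|\dd x\dd s\dd t .
\]
For fixed $x$, the point $z$ depends only on $s$, and $z'$ only on $t$. Apply Lemma \ref{lem:line} with
\[
F(s)=|g_k(z)|,\qquad G(t)=|g_k(z')|,\qquad A(s)=N_\theta(z),\qquad B(t)=N_\theta(z'),
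\]
and then Cauchy--Schwarz in $x$. Since $|c|\dd x\dd s=\mathrm dz$ and $|c|\dd x\dd t=\mathrm dz'$, the integral in $(\zeta,b)$ is
\[
\lesssim|h|^{-\eps/2}\|g_k\|_2\|N_\theta^{-\eps/2}g_k\|_2 .
\]
Integrating in $h$ and $\theta$ and using \eqref{eq:gain}, we get $\|Sg_k\|_2^2=\Lambda_{k,k}\lesssim r^{-\delta}\|g_k\|_2^2$. By Cauchy--Schwarz, $|\Lambda_{j,k}|\lesssim r^{-\delta}\|g_j\|_2\|g_k\|_2$ for all $j,k$. As $\sum_k\|g_k\|_2^2=\|g\|_2^2$, we conclude that
\begin{equation}\label{eq:near}
\sum_{0\le j-k\le\log_2r}|\Lambda_{j,k}|\lesssim r^{-\delta}\log(2r)\|g\|_2^2 .
\end{equation}

\subsection{Distant scales}
Now let $j-k>\log_2r$, so that $\rho r<1$. On the support of the amplitude in \eqref{eq:I}, the function $w\mapsto P_z(a\theta+\rho w)$ has gradient $O(\rho r)=O(1)$. We may therefore absorb $e^{iP_z(a\theta+\rho w)}$ into the amplitude and apply Lemma \ref{lem:kernel} with $P=0$. Since $|a|\le1$, this gives
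\[
|I|\lesssim\big\langle|b|N_\theta(z')\big\rangle^{-\eps}\le|a|^{-\eps/2}\,|b|^{-\eps/2}N_\theta(z')^{-\eps/2}.
\]
With this bound the integrals in $a$ and $b$ in \eqref{eq:TT} separate. Extending the resulting sum of nonnegative terms to all pairs $j,k$, we obtain
\[
\sum_{j-k>\log_2r}|\Lambda_{j,k}|\lesssim\int_{\Sph}\int_{\R^{n+1}}V_\theta(|g|)\,V_\theta\big(N_\theta^{-\eps/2}|g|\big)\dd\zeta\dd\theta,
\]
where
\[
V_\theta G(\zeta):=\sum_k\int_{-1}^1G_k(\zeta+\gamma(2^ka\theta))\,|a|^{-\eps/2}\dd a .
\]
For $f,G\ge0$, a dyadic decomposition in $a$ shows that
\[
\int f\,V_\theta G=\int G(z)\int_{-1}^1f\big(z-\gamma(2^{\kappa(z)}a\theta)\big)|a|^{-\eps/2}\dd a\dd z\lesssim\int G\,\M_\theta f .
\]
Hence $\|V_\theta G\|_2\lesssim\|G\|_2$, by Lemma \ref{lem:radon} and duality. Cauchy--Schwarz in $\zeta$ and \eqref{eq:gain} now yield
\[
\sum_{j-k>\log_2r}|\Lambda_{j,k}|\lesssim\|g\|_2\int_{\Sph}\|N_\theta^{-\eps/2}g\|_2\dd\theta\lesssim r^{-\delta}\|g\|_2^2 .
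\]
Together with \eqref{eq:near} this proves \eqref{eq:goal}, and hence Proposition \ref{prop:L2}. \qed

\section{Proof of Lemmas \ref{lem:kernel}, \ref{lem:N} and \ref{lem:line}}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:kernel}}
Let $q(w)=P(a\theta+w)-Q(b\theta+w)$. For $1\le m\le d-1$, the polynomial $a^mP_{\theta,m}-b^mQ_{\theta,m}$ is the homogeneous part of degree $d-m$ of $q-q(0)$, so its norm is $O(\|q-q(0)\|)$. Since $|\alpha^{1/m}-\beta^{1/m}|\le|\alpha-\beta|^{1/m}$ for $\alpha,\beta\ge0$, we have
\begin{align*}
\big||a|N(P,\theta)-|b|N(Q,\theta)\big|
&\le\max_{1\le m\le d-1}\Big|\|a^mP_{\theta,m}\|^{1/m}-\|b^mQ_{\theta,m}\|^{1/m}\Big|\\
&\le\max_{1\le m\le d-1}\|a^mP_{\theta,m}-b^mQ_{\theta,m}\|^{1/m}\lesssim1+\|q-q(0)\|.
\end{align*}
The lemma follows from \eqref{eq:vdc} on $\theta^\perp\cong\R^{n-1}$, because $\eps\le1/d$. \qed

\subsection{Proof of Lemma \ref{lem:N}}
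For $P\in Y$, define a polynomial $LP$ of degree at most $3d$ on $\R^n\times\R^n$ by
\[
LP(u,v):=P(u+w)-P(u)-P(w),\qquad w:=|u|^2v-(u\cdot v)u .
\]
For $u\neq0$, the vector $w$ is $|u|^2$ times the orthogonal projection of $v$ onto $u^\perp$.

We claim that the linear map $L$ is injective on $Y$. If $LP=0$, then $P(u+sw)=P(u)+s^dP(w)$ whenever $u\perp w$ and $s\in\R$. Since $d\ge2$, differentiating at $s=0$ gives $\nabla P(u)\cdot w=0$. Thus $P$ is constant on the connected set $\Sph$, and so $P(y)=c|y|^d$ for some $c\in\R$. The identity $P(e_1+e_2)=P(e_1)+P(e_2)$ now reads $2^{d/2}c=2c$. This forces $c=0$ if $d\ge3$. If $d=2$, then $c=0$ because $|X|^2\notin Y$. This proves the claim, and as $Y$ is finite dimensional, $\|LP\|\gtrsim\|P\|$ on $Y$.

Let $(u,v)$ lie in the unit ball of $\R^{2n}$, with $u\ne0$, and put $\theta=u/|u|$ and $N=N(P,\theta)$. Then $w\in\theta^\perp$ and $|w|\le1$, so
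\[
|LP(u,v)|=\Big|\sum_{m=1}^{d-1}|u|^mP_{\theta,m}(w)\Big|\le d\max(N,N^d).
\]
Consequently
\[
N(P,u/|u|)^{-\eps}\lesssim|LP(u,v)|^{-\eps}+|LP(u,v)|^{-\eps/d}.
\]
Integrate this over the unit ball of $\R^{2n}$. The left side gives a positive constant times $\int_{\Sph}N(P,\theta)^{-\eps}\dd\theta$. Since $\eps<1/(3d)$, estimate \eqref{eq:neg} bounds the right side by $O(\|P\|^{-\eps}+\|P\|^{-\eps/d})$, which is $O(\|P\|^{-2\delta})$ when $\|P\|\ge1$. \qed

\subsection{Proof of Lemma \ref{lem:line}}
Put $J(t_1,t_2):=\int W(s,t_1)W(s,t_2)\dd s$. This function is symmetric and vanishes unless $|t_1-t_2|\le2$. By Cauchy--Schwarz in $s$ and the inequality $2G(t_1)G(t_2)\le G(t_1)^2+G(t_2)^2$,
\begin{equation}\label{eq:CS}
\Big(\iint F(s)G(t)W(s,t)\dd s\dd t\Big)^2\le\|F\|_2^2\iint G(t_2)^2J(t_1,t_2)\dd t_1\dd t_2 .
\end{equation}
Fix $t_1\ne t_2$, and for $i=1,2$ write
\[
b_i=s-t_i,\qquad a_i=b_i+h,\qquad E_i=|a_i|A(s)-|b_i|B(t_i).
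\]
Where $W(s,t_1)W(s,t_2)\neq0$ we have $|a_1|,|a_2|\le3$. The function $A$ cancels from $|a_2|E_1-|a_1|E_2$, so
\[
3\langle E_1\rangle\langle E_2\rangle\ge\big||a_2|E_1-|a_1|E_2\big|=\big||a_1b_2|B(t_2)-|a_2b_1|B(t_1)\big|=\min_\pm|q_\pm(s)|,
\]
where $q_\pm(s):=a_1b_2B(t_2)\pm a_2b_1B(t_1)$. These are polynomials in $s$ of degree at most $2$, and
\[
q_\pm(t_1)=h\,(t_1-t_2)\,B(t_2).
\]
Since $\eps<1/2$, applying \eqref{eq:neg} to $q_\pm(t_1+\cdot)$ gives
\[
J(t_1,t_2)\lesssim\sum_\pm\int_{|s-t_1|\le1}|q_\pm(s)|^{-\eps}\dd s\lesssim\big(|h|\,|t_1-t_2|\,B(t_2)\big)^{-\eps}.
\]
Hence $\int J(t_1,t_2)\dd t_1\lesssim|h|^{-\eps}B(t_2)^{-\eps}$. Inserting this into \eqref{eq:CS} proves the lemma, and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
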